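\documentclass{amsart}
\usepackage{amsfonts}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\sloppy
\title{On centralizers and the splitting theorem for product groups
acting on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Hosaka's splitting theorem for
geometric actions of a product $\Gamma_1\times\Gamma_2$ on a CAT(0) space.
We split the space along the centralizer of $\Gamma_2$, which makes the
reduction to groups with finite center unnecessary.
The conclusion is also stronger: there is a single convex product
$X_1\times X_2$, invariant under the whole group, such that each $\Gamma_i$
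acts geometrically on $X_i$ by projection.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Our aim is to give a simple proof of the main theorem of T.~Hosaka \cite{Ho}
on geometric (that is, proper, cocompact and isometric) actions of
direct products on CAT(0) spaces.

Splitting theorems of this kind go back to \cite{GW}, \cite{LY} and \cite{S}
for manifolds, and were extended to CAT(0) spaces in
\cite[Theorem~II.6.21]{BH} and \cite[Corollary~10]{Mo}.
The last two results require, respectively, a finite center and the absence of
a fixed point at infinity. Hosaka's theorem requires neither.
Recall that a subset of $X$ is {\it quasi-dense}
if the distance to it is bounded on $X$.

\begin{Thm}[{\cite[Theorems~3 and 4.3]{Ho}}]\label{Thm1}
Let $\Gamma=\Gamma_1\times\Gamma_2$ act geometrically on a CAT(0) space $X$,
and let $G_i$ be a subgroup of finite index in $\Gamma_i$ for $i=1,2$.
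Then $X$ has closed convex subspaces $X_1,X_2,X'_1,X'_2$
with the following properties.
\begin{enumerate}
\item[(1)] $X$ contains $X_1\times X'_2$ as a closed convex quasi-dense
subspace preserved by $\Gamma_1\times G_2$.
\item[(2)] $X$ contains $X'_1\times X_2$ as a closed convex quasi-dense
subspace preserved by $G_1\times\Gamma_2$.
\item[(3)] Each $X'_i$ embeds isometrically in $X_i$ with quasi-dense image.
\item[(4)] Each $X_i$ admits a geometric action of $\Gamma_i$.
\item[(5)] Each $X'_i$ admits a geometric action of $G_i$.
\end{enumerate}
Moreover, $\partial X$ and the join $\partial X_1*\partial X_2$
are homeomorphic.
\end{Thm}

In \cite{Ho}, each $G_i$ is required to be the product of a free abelian group
and a group with finite center. Here $G_i$ is arbitrary, and we can take
$X'_i=X_i$, because we prove the following stronger statement.
We call an action of a group $G$ on a metric product $U\times W$
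{\it diagonal} if $g(u,w)=(gu,gw)$ for some isometric actions of $G$
on $U$ and on $W$. These are the actions {\it by projection}.

\begin{Thm}\label{Thm2}
Let $\Gamma=\Gamma_1\times\Gamma_2$ act geometrically on a CAT(0) space $X$.
Then $\Gamma$ preserves a closed convex quasi-dense subspace
$X_1\times X_2$ of $X$ and acts diagonally on it,
and the action of $\Gamma_i$ on $X_i$ by projection is geometric for $i=1,2$.
\end{Thm}

The idea is as follows. Let $Z$ be the center of $\Gamma_2$.
The group $\Gamma_1$ need not act cocompactly on any convex subspace.
But $H=\Gamma_1\times Z$ always does, because it is
the centralizer of $\Gamma_2$.
The normal series $1\le Z\le H\le\Gamma$ then gives a convex subspace
$$E\times X_1\times D,$$
on whose three factors the successive quotients
$Z$, $\Gamma_1$ and $\Gamma_2/Z$ act geometrically.
It remains to put $X_2=E\times D$.

For comparison, the proof in \cite{Ho} first treats groups with finite center,
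using lemmas on parabolic isometries and on fixed points at infinity.
It then passes to finite-index subgroups with split-off free abelian factors,
constructs splittings in several different orders, and identifies their factors.
Monod's theorem \cite{Mo} shortens the first stage, but it does not replace
the second, since an infinite center gives a fixed point at infinity.
The proof below has no separate finite-center case,
no finite-index subgroups and no comparison of splittings.
It does not use the boundary to construct the splitting,
and it does not assume the Flat Torus Theorem.

The two geometric tools are known, and we prove both in full.
The cocompactness of centralizers (Lemma~\ref{cent}) is due to
K.~Ruane \cite{R} and E.~Swenson \cite{Sw}; see also \cite[Lemma~3.11]{PS}.
The splitting of the union of minimal sets (Theorem~\ref{split}) is due to
N.~Monod \cite{Mo}, who builds on \cite{S} and \cite[Chapter~II.6]{BH}.
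Closely related is the work of P.~Papasoglu and E.~Swenson
\cite[Lemma~3.13]{PS}, who use product decompositions of parallel sets
to study two subgroups which are each other's centralizers.
Our contribution is the direct derivation of Theorem~\ref{Thm2}
from the series $1\le Z\le H\le\Gamma$.

Section~2 contains three lemmas, and Section~3 the splitting along
a normal subgroup. We prove Theorems~\ref{Thm1} and \ref{Thm2} in Section~4,
and recover Hosaka's applications to CAT(0) groups in Section~5.

\section{Lemmas on minimal sets and geometric actions}

We use the following basic facts from \cite{BH}.
If a group $G$ acts geometrically on a CAT(0) space, then the space is proper
and $G$ is finitely generated \cite[I.8.4, I.8.19]{BH}.
An isometric action of $G$ on a proper space is geometric if and only if,
for some (equivalently, every) point $x$, the orbit $Gx$ is quasi-dense and
$\{g\in G\,|\,d(x,gx)\le r\}$ is finite for every $r$.
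In a proper CAT(0) space $X$, the following hold.
\begin{enumerate}
\item[(F1)] The nearest-point projection $p_A$ onto a non-empty closed convex
set $A$ is $1$-Lipschitz, and commutes with every isometry preserving $A$.
The function $d(\cdot,A)$, and the displacement function $x\mapsto d(x,fx)$
of any isometry $f$, are continuous and convex
\cite[II.2.4, II.2.5, II.6.2]{BH}.
\item[(F2)] If the displacement function of an isometry $f$ attains a minimum
$\ell>0$, then $f$ translates some geodesic line by $\ell$ \cite[II.6.8]{BH}.
\item[(F3)] (Sandwich Lemma \cite[II.2.12]{BH}; see also \cite[\S3.4]{Mo}.)
Let $A$ and $B$ be non-empty closed convex sets such that $d(\cdot,B)$ is
constant on $A$ and $d(\cdot,A)$ is constant on $B$. Put $\delta=d(A,B)$.
Then $p_B:A\to B$ is an isometry with inverse $p_A$,
and there is an isometric embedding $j:A\times[0,\delta]\to X$
with $j(a,0)=a$ and $j(a,\delta)=p_Ba$.
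\end{enumerate}
If $X$ is a product, its factors are isometric to closed convex slices,
so they are again proper CAT(0) spaces.

\begin{Definition}
Let a group $N$ act by isometries on a proper CAT(0) space.
A subset is {\it $N$-minimal} if it is minimal among
the non-empty closed convex $N$-invariant subsets.
\end{Definition}

\begin{Lemma}\label{min}
Let $C$ be an $N$-minimal set.
\begin{enumerate}
\item[(1)] Every continuous convex $N$-invariant function on $C$ is constant.
\item[(2)] An isometry $f$ of $C$ which commutes with $N$ either is the
identity or translates a geodesic line in $C$ by a positive length.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), every non-empty sublevel set is equal to $C$ by minimality.
For (2), apply (1) to the displacement function of $f$, and use (F2).
\end{proof}

\begin{Lemma}\label{cent}
Let $G$ act geometrically on a CAT(0) space $X$, and let $H$ be the
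centralizer of a finite set $S\subset G$.
Then $H$ acts geometrically on some $H$-minimal set $C\subset X$.
\end{Lemma}

\begin{proof}
Choose $r$ so large that the closed convex $H$-invariant set
$$Y=\{x\in X\,|\,d(x,sx)\le r\ \text{for all}\ s\in S\}$$
is non-empty. Choose a closed ball $B=B(x_0,R)$ with $GB=X$.
If $gB$ meets $Y$, then $d(x_0,g^{-1}sgx_0)\le r+2R$ for all $s\in S$,
so there are only finitely many possibilities for the tuple
$(g^{-1}sg)_{s\in S}$. This tuple determines the coset $Hg$.
Hence $Y\subset HK$, where $K$ is a finite union of translates of $B$.

Every non-empty closed convex $H$-invariant subset of $Y$ therefore meets the
compact set $K$, so any chain of such subsets has non-empty intersection.
Zorn's lemma gives a minimal one, $C$.
The action of $H$ on $C$ is proper, and $C=H(C\cap K)$.
\end{proof}

\begin{Lemma}\label{ext}
Let $G$ act diagonally on a product $U\times W$ of proper metric spaces.
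Suppose that a normal subgroup $N$ acts geometrically on $U$
and trivially on $W$.
Then $G$ acts geometrically on $U\times W$ if and only if
$G/N$ acts geometrically on $W$.
\end{Lemma}

\begin{proof}
Fix a point $(u,w)$. Choose $R$ such that every $N$-orbit in $U$
meets every ball of radius $R$.
The orbit $G(u,w)$ lies in $U\times Gw$ and comes within $R$
of every point of this set.
So $G(u,w)$ is quasi-dense if and only if $Gw$ is.
For $r\ge R$, the natural map
$$\{g\in G\,|\,d(u,gu)\le r,\ d(w,gw)\le r\}\longrightarrow
\{Ng\in G/N\,|\,d(w,gw)\le r\}$$
is onto by the choice of $R$, and it has finite fibers since $N$ acts properly
on $U$. So one action is proper if and only if the other is.
\end{proof}

\section{A splitting theorem for normal subgroups}

We follow Monod's argument (see \cite[Proposition~38]{Mo} and the remarks
after it). In place of his appeal to the lemma on three parallel lines
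\cite[II.2.15]{BH}, we use a one-line estimate in the spirit of that lemma.

\begin{Theorem}\label{split}
Let $G$ act by isometries on a proper CAT(0) space $X$,
let $N$ be a normal subgroup of $G$, and let $C\subset X$ be an $N$-minimal set.
Then $G$ preserves a non-empty closed convex subspace $C\times D$ of $X$
and acts diagonally on it.
The subgroup $N$ acts on $C$ by its original action, and trivially on $D$.
\end{Theorem}

\begin{proof}
Let $\mathcal{M}$ be the family of all $N$-minimal sets.
These are pairwise disjoint. Let $U$ be their union, and put $p=p_C$.

Take $A,B\in\mathcal{M}$ and put $\delta=d(A,B)$.
By Lemma~\ref{min}~(1), we can apply (F3) to $A$ and $B$.
Thus $p_B:A\to B$ is an $N$-equivariant isometry with inverse $p_A$, and
$$d(a,b)^2=d(p_Ba,b)^2+\delta^2\qquad(a\in A,\ b\in B).$$
The path $j(a,\cdot)$ in (F3) is the geodesic from $a$ to $p_Ba$.
Hence each isometric embedding $j(\cdot,t)$ is $N$-equivariant,
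and its image belongs to $\mathcal{M}$.
Since the image of $j$ is convex, this shows that $U$ is convex.

Consider the isometry $f=p\,p_B\,p_A:C\to A\to B\to C$, which commutes with $N$.
As $p$ is isometric on $B$, the formula above becomes
$$d(a,b)^2=d(f(pa),pb)^2+\delta^2.$$
Since $p$ is $1$-Lipschitz and maps both $A$ and $B$ onto $C$, we get
$$d(x,y)^2\le d(fx,y)^2+\delta^2\qquad(x,y\in C).$$
If $f$ is not the identity, then it translates a line by some $\ell>0$,
by Lemma~\ref{min}~(2). Taking $x$ on this line and $y=f^kx$ gives
$k^2\ell^2\le(k-1)^2\ell^2+\delta^2$, which is false for large $k$.
So $f$ is the identity, and
$$d(a,b)^2=d(pa,pb)^2+d(A,B)^2\qquad(a\in A,\ b\in B).$$

Applied to a fiber of $p|_U$, this formula shows that $d$ is a metric
on $\mathcal{M}$. It then says that the bijection $U\to C\times\mathcal{M}$
sending $a\in A$ to $(pa,A)$ is an isometry.
In these coordinates, $n(x,A)=(nx,A)$ for $n\in N$.

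Since $N$ is normal, $G$ permutes $\mathcal{M}$.
It also permutes the fibers of $p|_U$,
because $pa=pb$ is equivalent to $d(a,b)=d(A,B)$.
Hence $G$ acts diagonally on $U$.
The closure of $U$ is $C\times D$, where $D$ is the completion of
$\mathcal{M}$, and it has the required properties by continuity.
\end{proof}

\section{The splitting theorem for product groups}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $Z$ be the center of $\Gamma_2$, and let $H=\Gamma_1\times Z$.

\smallskip
{\it Step 1: Splitting along $H$.}
The group $\Gamma_2$ is finitely generated, being a quotient of $\Gamma$,
and $H$ is the centralizer in $\Gamma$ of any generating set of $\Gamma_2$.
By Lemma~\ref{cent}, $H$ acts geometrically on an $H$-minimal set $C$.
Since $H$ is normal, Theorem~\ref{split} gives a closed convex
$\Gamma$-invariant subspace
$$X'=C\times D$$
on which $\Gamma$ acts diagonally, with $H$ acting trivially on $D$.
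As $X'$ contains a $\Gamma$-orbit, it is quasi-dense,
and $\Gamma$ acts geometrically on it.

\smallskip
{\it Step 2: Splitting along $Z$.}
We use the usual induction behind the Flat Torus Theorem
\cite[Theorem~II.7.1]{BH}.
Since $H$ acts geometrically on $C$, it is finitely generated,
and so is its quotient $Z$. Let $z_1,\dots,z_n$ generate $Z$.

Let $C_0=C$, with the action of $\Gamma$ by projection.
It is $\Gamma$-minimal, since it is $H$-minimal.
Suppose that a $\Gamma$-minimal space $C_{i-1}$ has been defined.
As $z_i$ is central in $\Gamma$, Lemma~\ref{min}~(2) gives a subset
$L_i\subset C_{i-1}$ which is either a point fixed by $z_i$
or a line translated by $z_i$ by a positive length.
In both cases $L_i$ is $\langle z_i\rangle$-minimal.
By Theorem~\ref{split} and the minimality of $C_{i-1}$, we have
$C_{i-1}=L_i\times C_i$, where $\Gamma$ acts diagonally
and $z_i$ acts trivially on $C_i$.
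The factor $C_i$ is $\Gamma$-minimal because the product is.
After $n$ steps, we have a splitting with diagonal $\Gamma$-action
$$C=E\times X_1,\qquad E=L_1\times\dots\times L_n,\qquad X_1=C_n.$$

The group $Z$ acts trivially on $X_1$ and properly on $C$,
hence properly on $E$.
It also acts cocompactly on $E$.
Indeed, $\langle z_i\rangle$ acts cocompactly on $L_i$ and trivially on $L_k$
for $k>i$, so applying powers of $z_n,z_{n-1},\dots,z_1$ in this order
moves any point of $E$ into a fixed compact set.

\smallskip
{\it Step 3: Regrouping the factors.}
Put $X_2=E\times D$. Then $X'=X_1\times X_2$, and $\Gamma$ acts diagonally.
We apply Lemma~\ref{ext} three times.
\begin{enumerate}
\item[(a)] For $Z\le H$ acting on $E\times X_1$, it shows that
$H/Z=\Gamma_1$ acts geometrically on $X_1$.
\item[(b)] For $H\le\Gamma$ acting on $C\times D$, it shows that
$\Gamma/H=\Gamma_2/Z$ acts geometrically on $D$.
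\item[(c)] For $Z\le\Gamma_2$ acting on $E\times D$, it shows by (b) that
$\Gamma_2$ acts geometrically on $X_2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Take $X'=X_1\times X_2$ as in Theorem~\ref{Thm2}, and fix a point $o\in X'$.
Identify $X_1$ and $X_2$ with the two slices through $o$,
which are closed and convex in $X$, and put $X'_i=X_i$.
Then (1)--(4) hold. So does (5), because the restriction of a geometric action
to a subgroup of finite index is geometric.

Let $\xi$ be a geodesic ray in $X$ starting at $o$.
The function $t\mapsto d(\xi(t),X')$ is convex, bounded and non-negative,
and it vanishes at $0$. Hence it vanishes identically.
So $X$ and $X'$ have the same rays from $o$, and $\partial X=\partial X'$
with the same cone topology.
Finally, the boundary of a product of complete CAT(0) spaces is the join
of the boundaries of the factors \cite[II.8.11]{BH},
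where $\emptyset*Y=Y$ by convention.
\end{proof}

\section{On direct factors and rigidity}

A {\it CAT(0) group} is one admitting a geometric action on a CAT(0) space.
It is {\it rigid} if all such spaces have homeomorphic boundaries.
The following consequences are obtained as in \cite[Section~5]{Ho}.

\begin{Corollary}
A product $\Gamma_1\times\Gamma_2$ is a CAT(0) group exactly when
both factors are. If both factors are rigid, then the product is rigid,
with boundary $\partial\Gamma_1*\partial\Gamma_2$.
\end{Corollary}

\begin{proof}
A product of two geometric actions is geometric.
Conversely, given a geometric action of $\Gamma_1\times\Gamma_2$ on a CAT(0)
space $X$, Theorem~\ref{Thm1} provides geometric actions of $\Gamma_i$
on CAT(0) spaces $X_i$ with $\partial X\approx\partial X_1*\partial X_2$.
If $\Gamma_i$ is rigid, then $\partial X_i\approx\partial\Gamma_i$
whatever $X$ is.
\end{proof}

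\begin{thebibliography}{9}

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger,
{\it Metric spaces of non-positive curvature},
Springer-Verlag, Berlin, 1999.

\bibitem{GW}
D.~Gromoll and J.~Wolf,
{\it Some relations between the metric structure and the algebraic structure
of the fundamental group in manifolds of non-positive curvature},
Bull.\ Amer.\ Math.\ Soc.\ 77 (1971), 545--552.

\bibitem{Ho}
T.~Hosaka,
{\it On splitting theorems for CAT(0) spaces and compact geodesic spaces
of non-positive curvature},
arXiv:math/0405551 (numbering as in the version dated May 23, 2010).

\bibitem{LY}
H.~B.~Lawson and S.~T.~Yau,
{\it Compact manifolds of nonpositive curvature},
J.\ Differential Geom.\ 7 (1972), 211--228.

\bibitem{Mo}
N.~Monod,
{\it Superrigidity for irreducible lattices and geometric splitting},
J.\ Amer.\ Math.\ Soc.\ 19 (2006), 781--814; arXiv:math/0504241.

\bibitem{PS}
P.~Papasoglu and E.~Swenson,
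{\it Finite cuts and CAT(0) boundaries},
arXiv:1807.04086.

\bibitem{R}
K.~Ruane,
{\it Dynamics of the action of a CAT(0) group on the boundary},
Geom.\ Dedicata 84 (2001), 81--99.

\bibitem{S}
V.~Schroeder,
{\it A splitting theorem for spaces of nonpositive curvature},
Invent.\ Math.\ 79 (1985), 323--327.

\bibitem{Sw}
E.~Swenson,
{\it A cut point theorem for CAT(0) groups},
J.\ Differential Geom.\ 53 (1999), 327--358.

\end{thebibliography}
\end{document}
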